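\documentclass[a4paper,12pt,twoside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
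\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\expo}[1]{\mathrm{e}^{#1}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}

\title[Magnetic algebras: rough interfaces and classification]{On the K-theory of magnetic algebras:\\ rough interfaces and classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a magnetic field on $\Z^2$ which takes two values, one on each side of a lattice path. De Nittis, Gomez and Polo computed the hull and the $K$-theory of the associated $C^*$-algebra when the path follows a straight line. We compute them for every uniformly proper path, in terms of the subshift generated by its steps, and we determine exactly which pairs of $K$-groups occur. The group $K_1$ is always $\Z^2$ or $\Z^3$, whereas $K_0$ can have torsion and infinite rank. Without uniform properness this rigidity disappears: $K_1$ can be $\Z^2\oplus H$ for any countable torsion-free abelian group $H$. Finally, we upgrade the $K$-theory to a complete isomorphism invariant for repetitive bi-Lipschitz interfaces. In particular, we classify the Iwatsuka algebras for all slopes and all fluxes.
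\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By an \emph{interface} we mean an injective map $\gamma\colon\Z\to\Z^2$ whose steps $w_k:=\gamma(k+1)-\gamma(k)$ belong to $S:=\{\pm e_1,\pm e_2\}$. The polygonal curve traced by $\gamma$ cuts the plane in two. Let $D_+$, respectively $D_-$, be the set of $n\in\Z^2$ for which the cell $n+[-1,0]^2$ lies on its left, respectively on its right. Given real numbers with $b_+-b_-\notin2\pi\Z$, let $B_\gamma$ be the magnetic field equal to $b_\pm$ on $D_\pm$. We study the $C^*$-algebra $\A_\gamma=\A_\gamma(b_+,b_-)$ generated by the corresponding magnetic translations on $\ell^2(\Z^2)$, which satisfy
\[
\s_1\s_2\s_1^*\s_2^*\;=\;\expo{\ii B_\gamma}\;.
\]

For $D_+=\{n_2>\alpha n_1\}$ this is the \emph{Iwatsuka algebra} $\A_\alpha$. De Nittis, Gomez and Polo \cite{DGP} described its hull and its invariant measures, and proved that $K_0(\A_\alpha)=\Z^3$, while $K_1(\A_\alpha)$ is $\Z^3$ for rational and $\Z^2$ for irrational slope. Two questions follow. What is the $K$-theory when the interface is not straight? And which of these algebras are isomorphic, given that the abstract groups see neither the fluxes nor the value of the slope?

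\medskip

We call $\gamma$ \emph{uniformly proper} if
\begin{equation}\label{eq:up}
\lim_{k\to\infty}\;\inf_{j\in\Z}|\gamma(j+k)-\gamma(j)|\;=\;\infty\;.
\end{equation}
This is exactly the condition under which no second interface appears in a limit of translates of the field (Remark \ref{rk:up}). It requires neither an asymptotic direction nor any recurrence. It holds in particular when $\gamma$ is \emph{bi-Lipschitz}, that is, $|\gamma(j)-\gamma(k)|\geq\kappa|j-k|$ for some $\kappa>0$. Examples are boundaries of subgraphs of Lipschitz functions $\Z\to\Z$ and all \emph{staircases}, by which we mean paths with steps in $\{e_1,e_2\}$.

Let $X_\gamma\subset S^\Z$ be the orbit closure of $w=(w_k)$ under the left shift $T$, and let $c(x):=x_0\in\Z^2$ for $x\in X_\gamma$. The interface is \emph{repetitive} if $X_\gamma$ is minimal. Our first result reduces the magnetic hull $\Omega_\gamma$ to this one-dimensional system.

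\begin{theorem}\label{th:hull}
Let $\gamma$ be uniformly proper. Then $\Omega_\gamma$ consists of the two constant fields and of the set $\Omega_\gamma^\circ$ of the fields with one interface whose sequence of steps lies in $X_\gamma$. Moreover,
\begin{enumerate}[i.]
\item the invariant Radon measures on $\Omega_\gamma^\circ$ are in affine bijection with the finite $T$-invariant measures on $X_\gamma$;
\item the ideal $\I_\gamma\subset\A_\gamma$ associated with $\Omega^\circ_\gamma$ has a full corner isomorphic to $C(X_\gamma)\rtimes_T\Z$.
\end{enumerate}
\end{theorem}

This is the content of Propositions \ref{pr:hull}, \ref{pr:meas} and \ref{pr:corner}. For a subshift $X$ write
\[
K^0(X)\;:=\;C(X,\Z)\big/\{g\circ T-g\;|\;g\in C(X,\Z)\}\;.
\]
When $X$ is minimal this group is ordered by the classes of the non-negative functions. With $m\wedge n:=m_1n_2-m_2n_1$, we define the \emph{displacement map}
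\[
\delta_\gamma\colon\Z^2\to K^0(X_\gamma)\;,\qquad\delta_\gamma(m)\;:=\;[m\wedge c]\;.
\]
It determines the $K$-theory.

\begin{theorem}\label{th:K}
For every uniformly proper interface,
\[
K_0(\A_\gamma)\;\simeq\;\Z^3\oplus\Coker\delta_\gamma\;,\qquad K_1(\A_\gamma)\;\simeq\;\Z^2\oplus\Ker\delta_\gamma\;.
\]
One has $K_1(\A_\gamma)\simeq\Z^3$ if there are $m\in\Z^2\setminus\{0\}$ and $R$ such that $m\wedge\gamma(k)$ is a function of $(w_{k-R},\dots,w_{k+R})$, and $K_1(\A_\gamma)\simeq\Z^2$ otherwise. For repetitive $\gamma$, the first case occurs if and only if $\gamma$ stays at bounded distance from a line of rational direction.
\end{theorem}

The proof is in Section \ref{sec:K}. For a straight line $\delta_\gamma$ is onto, and one recovers \cite[Theorem 1.2]{DGP} (Example \ref{ex:line}). The next result lists all the possible outcomes of Theorem \ref{th:K}, and shows that the dichotomy for $K_1$ is false without \eqref{eq:up}.

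\begin{theorem}\label{th:range}
Fix $b_+$ and $b_-$.
\begin{enumerate}[i.]
\item The pairs $(K_0(\A_\gamma),K_1(\A_\gamma))$ with $\gamma$ uniformly proper are exactly the pairs $(\Z^3\oplus A,\Z^{4-r})$, where $r\in\{1,2\}$ and $A$ is a countable abelian group whose torsion subgroup embeds in $(\Q/\Z)^r$. Each of them is realized by a repetitive staircase.
\item As $\gamma$ runs over all interfaces for which $D_+$ and $D_-$ contain arbitrarily large squares, the groups $K_1(\A_\gamma)$ are exactly the groups $\Z^2\oplus H$ with $H$ countable, abelian and torsion-free.
\end{enumerate}
\end{theorem}

The two parts are proved in Section \ref{sec:range} and Appendix \ref{app}.

\medskip

We turn to the second question. A uniformly proper interface is called \emph{wide} if both phases have infinite area per unit length of interface (Definition \ref{def:wide}). Every bi-Lipschitz interface is wide. Fluxes are compared modulo $2\pi$.

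\begin{theorem}[Classification]\label{th:class}
Let $\gamma$ and $\gamma'$ be repetitive and wide. Then $\A_\gamma(b_+,b_-)\simeq\A_{\gamma'}(b'_+,b'_-)$ if and only if there are an order isomorphism $\phi\colon K^0(X_\gamma)\to K^0(X_{\gamma'})$, a matrix $M\in\mathrm{GL}_2(\Z)$ and a sign $\epsilon\in\{\pm1\}$ such that
\begin{enumerate}[(a)]
\item $\phi\circ\delta_\gamma=\delta_{\gamma'}\circ M$;
\item $\{b'_+,b'_-\}=\{\epsilon b_+,\epsilon b_-\}$;
\item $\epsilon=\det M$ if at least one of $b_+,b_-$ belongs to $2\pi\Q$.
\end{enumerate}
\end{theorem}

The map $\phi$ is not required to preserve the class of the constant function $1$. For straight lines the invariant is explicit.

\begin{corollary}\label{co:line}
Let $\alpha,\alpha'\in[-\infty,+\infty]$. Then $\A_\alpha(b_+,b_-)\simeq\A_{\alpha'}(b'_+,b'_-)$ if and only if {\rm(b)} and {\rm(c)} hold for some $\epsilon$ and some $M\in\mathrm{GL}_2(\Z)$ which maps the line of slope $\alpha$ onto the line of slope $\alpha'$.
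\end{corollary}

For instance, let $\alpha$ be transcendental, so that only $M=\pm1$ preserve the line. Reversing the sign of the field does not change $\A_\alpha$ when both fluxes lie outside $2\pi\Q$, although no linear change of lattice coordinates accounts for this. It does change $\A_\alpha$ when $(b_+,b_-)=(2\pi/3,0)$.

Two problems are not settled here: the range of $K_0$ without \eqref{eq:up}, and the classification for interfaces which are not repetitive or not wide.

\medskip

Let us compare with earlier work. The framework is due to De Nittis and Guti\'errez \cite{DG}, who treated the vertical interface. Besides \cite{DGP}, the closest computations concern the quarter plane \cite{Po1}, polyhedral cones \cite{PPS} and rectangular networks \cite{Po2}, all of which have flat faces. For half-plane Toeplitz algebras, the role of the ordered group $\Z+\alpha\Z$ in the commutator ideal goes back to \cite{JK,JX}. Irregular boundaries have been studied by index theory in \cite{Thi,LT,DZ,MS}. The object of those papers is the quantized boundary index, and we make no claim of novelty about it. Our concern is the full $K$-theory and the isomorphism class of the algebra generated by the field. The reduction to a transversal and the pattern-equivariant description of cohomology \cite{KP} are borrowed from the theory of tilings. The classification of extensions through absorption follows the strategy of \cite{EK,GR}. What has to be supplied is the absorption property and the constraint imposed by a rational flux.

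\section{Magnetic algebras}

\subsection{Magnetic translations and the hull}
We recall what we need from \cite{DG} and \cite[Section 2]{DGP}. In this section $\gamma$ is any interface. The unitary $\s_j$ sends the basis vector at $n$ to a multiple of the one at $n+e_j$. Two such pairs with the same commutator are conjugate by a diagonal unitary. We put $\s^m:=\s_1^{m_1}\s_2^{m_2}$ and identify bounded functions with multiplication operators, so that $\s^mf(\s^m)^*=\sigma_mf:=f(\cdot-m)$.

Let $q=q_\gamma$ be the indicator function of $D_+$. The \emph{hull} $\Omega_\gamma\subset\{0,1\}^{\Z^2}$ is the orbit closure of $q$ under the translations $\tau_n\omega:=\omega(\cdot+n)$. A function $F\in C(\Omega_\gamma)$ is identified with $n\mapsto F(\tau_nq)$. In this way $C(\Omega_\gamma)$ becomes the algebra $\F_\gamma$ generated by the translates of $\expo{\ii B_\gamma}$, and
\begin{equation}\label{eq:cross}
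\A_\gamma\;\simeq\;(\F_\gamma\rtimes\Z)\rtimes\Z\;\simeq\;C(\Omega_\gamma)\rtimes_{\sigma,\theta}\Z^2\;.
\end{equation}
The two copies of $\Z$ act by conjugation with $\s_1$ and $\s_2$. The twist is $\theta=\expo{\ii\Phi}$, where $\Phi$ is a continuous real $2$-cocycle, given by signed fluxes through rectangles. We denote by $E\colon\A_\gamma\to C(\Omega_\gamma)$ the canonical conditional expectation.

A function $f\colon\Z^2\to\Z$ is \emph{local} if, for some $R$, the value $f(n)$ depends only on the restriction of $\tau_nq$ to $[-R,R]^2$. A subset of $\Z^2$ is local if its indicator function is. The local functions form the ring $\LL_\gamma=C(\Omega_\gamma,\Z)$.

If $D_+$ and $D_-$ contain arbitrarily large squares, the fixed points $\omega_+\equiv1$ and $\omega_-\equiv0$ belong to $\Omega_\gamma$. Evaluation at these points gives the exact sequence
\begin{equation}\label{eq:ext}
0\longrightarrow\I_\gamma\longrightarrow\A_\gamma\xrightarrow{\;\ev=(\ev_+,\ev_-)\;}\A_{\rm bulk}:=\A_{b_+}\oplus\A_{b_-}\longrightarrow0\;.
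\end{equation}
Here $\A_b$ is the algebra of the constant field $b$. With $\Omega_\gamma^\circ:=\Omega_\gamma\setminus\{\omega_\pm\}$, the \emph{interface algebra} $\I_\gamma$ is the closed span of the elements $f\s^m$, $f\in C_0(\Omega_\gamma^\circ)$.

\subsection{Constant fields}\label{sec:const}
The algebra $\A_b$ is a rotation algebra, with a canonical faithful tracial state $\TT_b$ and derivations $\nabla_j\s^m=\ii m_j\s^m$. The following facts are standard \cite{Con,Ell1,PV,PS}. There are no non-trivial central projections. The map $m\mapsto[\s^m]$ identifies $\Z^2$ with $K_1(\A_b)$. The Chern number $\Ch(p)=2\pi\ii\,\TT_b(p[\nabla_1p,\nabla_2p])$ defines a surjection $K_0(\A_b)\to\Z$ with kernel $\Z[1]$. Every tracial state takes on $x\in K_0(\A_b)$ the value
\begin{equation}\label{eq:trace}
\pm\frac{b}{2\pi}\,\Ch(x)\quad\text{modulo }\Z\;,
\end{equation}
and the Pimsner--Voiculescu boundary map of $\A_b=C^*(\s_1)\rtimes\Z$ sends $x$ to $\pm\Ch(x)[\s_1]$. These two signs depend on conventions, but not on $b$.

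\subsection{Two facts about the $K$-groups}
Let $\HH_\gamma$ be the group of all functions $h\colon\Z^2\to\Z$ such that $h-\sigma_mh$ is local for every $m\in\Z^2$. It suffices to check this for $m=e_1,e_2$.

\begin{lemma}\label{le:K1}
One has $K_1(\A_\gamma)\simeq\HH_\gamma/\LL_\gamma$. In particular, this group is torsion-free.
\end{lemma}
\begin{proof}
Homotopic twists on a $\Z^2$-transformation groupoid give isomorphic $K$-groups \cite{Gil}. The homotopy $\expo{\ii t\Phi}$ therefore removes the twist in \eqref{eq:cross}. By the Connes--Thom isomorphism \cite{Bla}, $K_1(\A_\gamma)$ is then the group $K^1$ of the suspension $(\Omega_\gamma\times\R^2)/\Z^2$. This compact metrizable space has dimension two, so its $K^1$ is its first \v{C}ech cohomology group. The latter is $H^1(\Z^2,\LL_\gamma)$, since $\Omega_\gamma$ is totally disconnected. Every $1$-cocycle with values in $\LL_\gamma$ has the form $m\mapsto\sigma_mh-h$, with $h\in\HH_\gamma$ unique up to a constant, and it is a coboundary exactly when $h$ is local. Finally, if a non-zero multiple of $h$ is local, then so is $h$.
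\end{proof}

\begin{lemma}\label{le:K0}
If $\omega_\pm\in\Omega_\gamma$, the image of $K_0(\A_\gamma)$ under $\ev_*$ is
\[
\{(x_+,x_-)\in K_0(\A_{\rm bulk})\;|\;\Ch(x_+)=\Ch(x_-)\}\;\simeq\;\Z^3\;.
\]
\end{lemma}
\begin{proof}
Let $\mathcal Y:=\F_\gamma\rtimes\Z$ be the inner crossed product in \eqref{eq:cross}. The Pimsner--Voiculescu sequence \cite{PV} identifies $K_1(\mathcal Y)$ with the $\sigma_{e_1}$-invariant elements of $\LL_\gamma$, an invariant projection $p$ corresponding to $[p\s_1+1-p]$. Conjugation with $\s_2$ acts on this group as $\sigma_{e_2}$, because $\expo{\ii B_\gamma}$ is homotopic to $1$ in the unitary group of $\F_\gamma$. The fixed elements are thus the constants, that is, the multiples of $[\s_1]$. Hence the boundary map $K_0(\A_\gamma)\to K_1(\mathcal Y)$ of the outer crossed product has image $\Z[\s_1]$. By naturality, $\Ch\circ(\ev_+)_*$ and $\Ch\circ(\ev_-)_*$ coincide and are onto $\Z$. To conclude, note that $\ev(q)=(1,0)$ and $\ev(1-q)=(0,1)$.
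\end{proof}

\section{Structure and $K$-theory for uniformly proper interfaces}
In this section $\gamma$ is uniformly proper. We normalize $\gamma(0)=0$ and drop the subscript $\gamma$ when no confusion can arise.

\subsection{Magnetic hulls}
We first check that both phases survive in the hull.

\begin{lemma}\label{le:deep}
The points $\omega_+$ and $\omega_-$ belong to $\Omega$.
\end{lemma}
\begin{proof}
By symmetry it suffices to find left cells arbitrarily far from $\gamma$. Suppose that the centre of every left cell is within distance $R\geq1$ of $\gamma(\Z)$. By \eqref{eq:up} there is $K$ such that $|\gamma(j)-\gamma(k)|\leq2R+1$ implies $|j-k|\leq K$.

For an integer $L>K+R$, run counterclockwise along the boundary of $[-L-\frac12,L+\frac12]^2$. This loop passes through centres of cells. It enters the left side where $\gamma$ exits the square, and leaves it where $\gamma$ enters the square. Its maximal arcs on the left side therefore pair the exits of $\gamma$ with the entrances. The half-path $\gamma|_{k\geq0}$ has one more exit than entrances, so some arc joins an edge of $\gamma|_{k\geq0}$ to an edge of $\gamma|_{k\leq0}$.

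Moving along this arc we find integers $k_0,\dots,k_l$, with $k_0\geq0\geq k_l$ and $|k_{i+1}-k_i|\leq K$, such that each $\gamma(k_i)$ is within distance $R$ of the loop. Some $k_i$ satisfies $|k_i|\leq K$. Hence $L\leq K+R$, a contradiction.
\end{proof}

For $x\in X$ let $\gamma_x$ be the path with steps $x$ and $\gamma_x(0)=0$. Each of its finite arcs is a translate of an arc of $\gamma$. Thus $\gamma_x$ is an interface, and it satisfies \eqref{eq:up} uniformly in $x$. Let $\Xi\subset\Omega$ be the clopen set of configurations which are not constant on the four cells around the origin.

\begin{proposition}\label{pr:hull}
The map $\iota(x):=q_{\gamma_x}$ is a homeomorphism from $X$ onto $\Xi$, and $\Omega^\circ=\bigcup_n\tau_n\Xi$. Moreover, $\tau_n\iota(x)\in\Xi$ if and only if $n=\gamma_x(k)$ for some $k$. In this case $k$ is unique, $|k|$ is bounded in terms of $n$ alone, and
\begin{equation}\label{eq:return}
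\tau_{\gamma_x(k)}\,\iota(x)\;=\;\iota(T^kx)\;.
\end{equation}
\end{proposition}
\begin{proof}
The oriented edges of $\gamma_x$ are those with the value $1$ on their left and $0$ on their right. So $\iota$ is injective, and $\gamma_x(\Z)$ is the set of vertices around which $\iota(x)$ is not constant. Conversely, $\iota(x)$ is determined on a square centred at the origin by the oriented edges of $\gamma_x$ in that square. By \eqref{eq:up} these depend on a bounded number of coordinates of $x$. Hence $\iota$ is continuous.

Formula \eqref{eq:return} is immediate from the definitions. It shows that the translates of $q$ lying in $\Xi$ are the points $\iota(T^kw)$. They are dense in $\Xi$ because $\Xi$ is open, and so $\iota(X)=\Xi$ by compactness. Every non-constant configuration has a translate in $\Xi$. The claims on $k$ follow from injectivity and \eqref{eq:up}.
\end{proof}

\begin{remark}\label{rk:up}
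If \eqref{eq:up} fails, the hull contains a non-constant configuration which is not of the form $q_{\gamma'}$. Indeed, choose $j_i,k_i$ with $k_i-j_i\to\infty$ and $\gamma(k_i)-\gamma(j_i)=n$ independent of $i$, and assume that $\tau_{\gamma(j_i)}q\to\omega$. Then $\omega$ is not constant around $0$ or around $n$. If $\omega=q_{\gamma'}$, a finite arc of $\gamma'$ joins these two points. For large $i$ it is also an arc of $\gamma-\gamma(j_i)$, and its length is $k_i-j_i$, which is absurd. \hfill$\blacktriangleleft$
\end{remark}

\subsection{Invariant measures}
From now on we identify $X$ with $\Xi$.

\begin{proposition}\label{pr:meas}
Restriction to $\Xi$ is a bijection from the invariant Radon measures on $\Omega^\circ$ onto the finite $T$-invariant measures on $X$.
\end{proposition}
\begin{proof}
By \eqref{eq:return}, the bijection $T$ is piecewise a translation. Hence the restriction of an invariant measure is $T$-invariant. Conversely, let $\nu$ be finite and $T$-invariant. Each $\tau_n$ is piecewise a power of $T$ on $\Xi\cap\tau_{-n}\Xi$, so it preserves $\nu$ there. Partition $\Omega^\circ$ into Borel sets $U_n$ with $\tau_nU_n\subset\Xi$. The only possible invariant extension of $\nu$ is
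\begin{equation}\label{eq:mu}
\mu_\nu(A)\;:=\;\sum_{n\in\Z^2}\nu\big(\tau_n(A\cap U_n)\big)\;.
\end{equation}
Passing to a common refinement shows that this does not depend on the partition. Therefore $\mu_\nu$ is invariant and extends $\nu$. It is Radon, since a compact set is covered by finitely many translates of $\Xi$.
\end{proof}

\subsection{The interface algebra}
For $v\in S$ let $\e_v$ be the indicator function of the local set $\Gamma_v:=\{\gamma(k)\,|\,w_k=v\}$, and put
\[
\e\;:=\;\sum_{v\in S}\e_v\;,\qquad\w\;:=\;\sum_{v\in S}\s^v\e_v\;.
\]
Then $\e$ is the indicator function of $\Xi$, and $\w$ is a unitary of $\e\I\e$ which moves one step along the interface.

\begin{proposition}\label{pr:corner}
The projection $\e$ is full in $\I$, and $\e\I\e\simeq C(X)\rtimes_T\Z$. Consequently,
\[
K_0(\I)\;=\;K^0(X)\;,\qquad K_1(\I)\;=\;\Z[\w]\;\simeq\;\Z\;.
\]
\end{proposition}
\begin{proof}
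Fullness holds because the translates of $\Xi$ cover $\Omega^\circ$. Let $\e_{k,n}$ be the indicator function of $\{x\in X\,|\,\gamma_x(k)=n\}$. By Proposition \ref{pr:hull},
\[
\e\s^n\e\;=\;\sum_k\s^n\e_{k,n}\;,
\]
with finitely many non-zero terms. A product of magnetic translations of total displacement $n$ is $\s^n$ times a unitary of $\F$. Hence $\s^n\e_{k,n}\in\w^kC(X)$, and $\e\I\e$ is generated by $C(X)$ and $\w$.

On $\ell^2(\gamma(\Z))\simeq\ell^2(\Z)$, a function $f\in C(X)$ acts as multiplication by $f(T^kw)$, and a diagonal unitary conjugates $\w$ to the bilateral shift. We obtain the regular representation of $C(X)\rtimes_T\Z$ at $w$, which is faithful because the orbit of $w$ is dense. For the same reason, continuous invariant functions on $X$ are constant. The $K$-groups now follow from the Pimsner--Voiculescu sequence.
\end{proof}

\subsection{$K$-theory}\label{sec:K}
Let $v^\perp$ be the image of $v$ under the rotation by $+\pi/2$. Since $D_+$ lies on the left of $\gamma$,
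\begin{equation}\label{eq:edges}
\{n\in D_+\;|\;n+v\in D_-\}\quad\text{is a translate of }\Gamma_{v^\perp}\;,\qquad v\in S\;.
\end{equation}
Note also that $\e_{v^\perp}-\e_{-v^\perp}=v\wedge c$ as functions on $X$.

\begin{proposition}\label{pr:boundary}
There is a sign $\eta_\gamma$ such that the boundary maps of \eqref{eq:ext} are
\[
\mathtt{ind}(m_+,m_-)=\delta(m_+-m_-)\;,\qquad\mathtt{exp}(x_+,x_-)=\eta_\gamma\big(\Ch(x_+)-\Ch(x_-)\big)[\w]\;.
\]
\end{proposition}
\begin{proof}
For $v=e_1,e_2$, the partial isometry $u:=q\s^vq+1-q$ lifts $(\s^v,1)$. The projections $1-u^*u$ and $1-uu^*$ are the indicator functions of the sets \eqref{eq:edges} for $v$ and $-v$. Translated projections are equivalent in $\I$, so
\[
\mathtt{ind}(v,0)\;=\;[1-u^*u]-[1-uu^*]\;=\;[\e_{v^\perp}]-[\e_{-v^\perp}]\;=\;\delta(v)\;.
\]
The unitary $\s^m$ lifts $(\s^m,\s^m)$, so $\mathtt{ind}(m,m)=0$. This proves the first formula.

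Lemma \ref{le:K0} identifies the kernel of $\mathtt{exp}$. Together with Proposition \ref{pr:corner}, it gives the second formula for some non-zero integer $\eta_\gamma$. By exactness $\Z/\eta_\gamma\Z$ embeds in $K_1(\A)$, and Lemma \ref{le:K1} forces $\eta_\gamma=\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:K}]
The six-term sequence of \eqref{eq:ext}, Lemma \ref{le:K0} and Proposition \ref{pr:boundary} give
\[
0\longrightarrow\Coker\delta\longrightarrow K_0(\A)\longrightarrow\Z^3\longrightarrow0\;,
\]
and this sequence splits. Since $\mathtt{exp}$ is onto, $K_1(\A)\simeq\Ker\mathtt{ind}\simeq\Z^2\oplus\Ker\delta$.

The orbit of $w$ is dense, so $m\wedge c=g\circ T-g$ if and only if $m\wedge\gamma(k)=g(T^kw)-g(w)$ for all $k$. Thus $m\in\Ker\delta$ exactly when $m\wedge\gamma(k)$ is a function of a bounded window of steps around $k$. In particular $m\wedge\gamma$ is then bounded. As $\gamma$ is unbounded, $\Ker\delta$ has rank at most one.

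Finally, suppose that $X$ is minimal and $m\wedge\gamma$ is bounded. The Gottschalk--Hedlund theorem \cite{GH} gives a continuous real solution $g$ of the equation above. If we normalize $g(w)=0$, it is integer-valued on a dense orbit, and hence everywhere.
\end{proof}

\begin{example}\label{ex:line}
If $w$ has minimal period $p$ and $P:=\gamma(p)$, summation over a period identifies $K^0(X)$ with $\Z$, and $\delta(m)=m\wedge P$. Hence
\[
K_0(\A)\;\simeq\;\Z^3\oplus\Z/d\Z\;,\qquad K_1(\A)\;\simeq\;\Z^3\;,\qquad d:=\gcd(P_1,P_2)\;.
\]
Rational straight lines have $d=1$. Alternating $d$ steps $e_1$ with $d$ steps $e_2$ gives any $d\geq1$.

For an irrational straight line $X$ is a Sturmian subshift. Its group $K^0(X)$ is freely generated by the classes of the two letters and is ordered by their frequencies, so $\delta$ is bijective. Thus, for every straight line with direction $v_\alpha$, the map $\delta$ is onto, and $\delta(m)\geq0$ if and only if $m\wedge v_\alpha\geq0$.

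A horizontal line with a single vertical step has $K_1\simeq\Z^2$, since its two flat halves have the same steps but different heights. So repetitivity is needed in the last sentence of Theorem \ref{th:K}. \hfill$\blacktriangleleft$
\end{example}

\subsection{The range of the $K$-groups}\label{sec:range}
We use the following combination of known results.

\begin{lemma}\label{le:real}
Let $G\subset\R$ be a countable dense subgroup and $0<u\in G$. There is a minimal subshift $Y\subset\{0,1\}^\Z$ and an order isomorphism $K^0(Y)\simeq G$ sending $[1]$ to $u$.
\end{lemma}
\begin{proof}
The pair $(G,u)$ is a non-cyclic simple dimension group with order unit, so it is the invariant of a Cantor minimal system \cite{HPS}. Every such system is strongly orbit equivalent to a minimal subshift of zero entropy \cite{CD}, which has the same invariant \cite{GPS}. A subshift with no periodic points and entropy less than $\log2$ embeds in $\{0,1\}^\Z$ \cite{Kri}.
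\end{proof}

\begin{proof}[Proof of Theorem \ref{th:range}.i]
The group $K^0(X)$ is countable and torsion-free. Indeed, if $Nf=g\circ T-g$ with $N\geq1$, then $g$ is constant modulo $N$, and $f$ is the coboundary of $(g-g(w))/N$. Put $\Lambda:=\delta(\Z^2)\simeq\Z^r$, so that $r\in\{1,2\}$ and $K_1(\A)\simeq\Z^{4-r}$. The torsion subgroup of $K^0(X)/\Lambda$ lies in $(\Lambda\otimes\Q)/\Lambda\simeq(\Q/\Z)^r$. This proves necessity.

Conversely, let $A$ and $r$ be as in the statement. By divisibility, the embedding of the torsion subgroup extends to a homomorphism $\rho\colon A\to(\Q/\Z)^r$. The group
\[
G\;:=\;\{(a,v)\in A\times\Q^r\;|\;\rho(a)=v+\Z^r\}
\]
is countable and torsion-free, and its quotient by $\Lambda:=\{0\}\times\Z^r$ is $A$. Embed $G$ in $\R$ and choose positive generators $a_1,a_2$ of $\Lambda$, with $a_1=a_2$ if $r=1$. If $G$ is cyclic, then $r=1$ and $A$ is finite cyclic, and Example \ref{ex:line} applies.

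Otherwise $G$ is dense. Apply Lemma \ref{le:real} with $6u<\min(a_1,a_2)$. Since $a_j-6u>0$, there are $f_1,f_2\in C(Y,\Z)$ with $f_j\geq6$ and $[f_j]=a_j$. Write $\mathsf E$ and $\mathsf N$ for the steps $e_1$ and $e_2$, and associate with $y\in Y$ the word
\[
W(y)\;:=\;\mathsf E\,\mathsf N\,\mathsf E^{2+y_0}\,\mathsf N\,\mathsf E^{f_1(y)-3-y_0}\,\mathsf N^{f_2(y)-2}\;.
\]
It has $f_1(y)$ letters $\mathsf E$ and $f_2(y)$ letters $\mathsf N$. Let $X$ be the set of all shifts of the sequences $\cdots W(T^{-1}y)W(y)W(Ty)\cdots$. In such a sequence the words begin exactly at the isolated letters $\mathsf E$, and $y_0$ is read from the next run of $\mathsf E$'s. Hence $X$ is conjugate to the tower over $Y$ of height $f_1+f_2$. It is therefore minimal, and summation over the floors gives an isomorphism $K^0(X)\simeq K^0(Y)\simeq G$. For a staircase with steps in $X$ we get $\delta(e_1)=a_2$ and $\delta(e_2)=-a_1$. So $\delta(\Z^2)=\Lambda$, and Theorem \ref{th:K} concludes the proof.
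\end{proof}

\section{Classification}

\subsection{Isomorphisms of the bulk algebras}
A unital isomorphism $\psi\colon\A_b\to\A_{b'}$ preserves $\Z[1]=\Ker\Ch$, so $\Ch\circ\psi_*=\epsilon\,\Ch$ for a sign $\epsilon$. If $M\in\mathrm{GL}_2(\Z)$ is the map induced on $K_1$, we say that $\psi$ has \emph{type} $(\epsilon,M)$. Condition (c) comes from the next lemma.

\begin{lemma}\label{le:type}
An isomorphism $\A_b\to\A_{b'}$ of type $(\epsilon,M)$ exists if and only if $b'=\epsilon b$ modulo $2\pi$ and, in case $b\in2\pi\Q$, also $\epsilon=\det M$.
\end{lemma}
\begin{proof}
The condition $b'=\epsilon b$ is necessary by \eqref{eq:trace}. Suppose that $b/2\pi$ is rational with reduced denominator $N$. The centres of $\A_b$ and $\A_{b'}$ are copies of $C(\T^2)$ generated by $\s_1^N$ and $\s_2^N$. Their inclusions are multiplication by $N$ on $K_1$. They multiply Chern numbers by $N^2$, since the trace restricts to the Haar integral and each $\nabla_j$ to $N$ times the standard derivation. Therefore the restriction of $\psi$ to the centres also has type $(\epsilon,M)$. A homeomorphism of $\T^2$ acts on $H^2$ by the determinant of its action on $H^1$, whence $\epsilon=\det M$.

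Conversely, if $b'=(\det M)b$, the assignment $\s_j\mapsto\s^{Me_j}$ respects the commutation relation and defines an isomorphism. It preserves the canonical trace and transforms the derivations by $M$, so its type is $(\det M,M)$. For $b\notin2\pi\Q$, every element of $\mathrm{GL}_2(\Z)$ is induced on $K_1$ by an automorphism of $\A_b$ which is trivial on $K_0$ \cite{EE,Ell2}. Composition gives the remaining types.
\end{proof}

\subsection{Wide interfaces and absorption}

\begin{definition}\label{def:wide}
A uniformly proper interface is \emph{wide} if
\[
\int q\,\mathrm d\mu\;=\;\int(1-q)\,\mathrm d\mu\;=\;\infty
\]
for every non-zero invariant Radon measure $\mu$ on $\Omega^\circ$.
\end{definition}

Here $q$ is viewed as the function $\omega\mapsto\omega(0)$. By \eqref{eq:edges}, for every finite invariant measure $\nu$ on $X$,
\begin{equation}\label{eq:drift}
\int_{\Omega^\circ}(q-\sigma_{-v}q)\,\mathrm d\mu_\nu\;=\;v\wedge\int_Xc\,\mathrm d\nu\;,\qquad v\in S\;.
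\end{equation}

\begin{lemma}\label{le:wide}
Every bi-Lipschitz interface is wide.
\end{lemma}
\begin{proof}
Let $\nu$ be an ergodic probability measure. By Birkhoff's theorem, $\int c\,\mathrm d\nu=\lim_k\gamma_x(k)/k$ for almost every $x$, and this vector has length at least $\kappa$. If $q$ or $1-q$ were $\mu_\nu$-integrable, the left side of \eqref{eq:drift} would vanish for all $v$ by invariance, a contradiction. The general case follows from \eqref{eq:mu} and the ergodic decomposition.
\end{proof}

Let $\gamma$ be uniformly proper, with $X$ minimal and infinite. Then $C(X)\rtimes\Z$ is a simple A$\T$ algebra of real rank zero and stable rank one, its ordered $K_0$-group is $K^0(X)$, and a class is positive whenever its integral is strictly positive for every invariant probability measure \cite{Put,HPS,GPS}. By Proposition \ref{pr:corner}, $\I$ is simple, has real rank zero and cancellation of projections, and has the same ordered $K_0$-group.

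Recall from \cite{EK} that \eqref{eq:ext} is \emph{purely large} if, for every $a\in\A\setminus\I$, the algebra $\overline{a\I a^*}$ contains a stable subalgebra which is full in $\I$.

\begin{proposition}\label{pr:large}
If $\gamma$ is wide and $X$ is minimal and infinite, then $\I$ is stable and \eqref{eq:ext} is purely large.
\end{proposition}
\begin{proof}
Fix $a\in\A\setminus\I$ and put $\mathfrak D:=\overline{a\I a^*}$. It suffices to prove that $\mathfrak D$ is non-zero and stable, since $\I$ is simple and we may take $a=1$. This hereditary subalgebra of $\I$ is separable and has real rank zero, so it has an increasing approximate unit of projections $(p_k)$.

For an invariant probability measure $\nu$ on $X$, consider the lower semicontinuous trace $\TT_\nu:=\int E(\cdot)\,\mathrm d\mu_\nu$. The continuous function $E(a^*a)$ takes at $\omega_\pm$ the value $\TT_{b_\pm}(\ev_\pm(a^*a))$. One of these values is positive, say the one at $\omega_+$. Every open neighbourhood of $\omega_+$ contains $\{\omega(0)=1\}$ up to a compact subset of $\Omega^\circ$, so by wideness it has infinite measure. Let $\chi_R$ be the indicator functions of an increasing sequence of compact open sets exhausting $\Omega^\circ$. Then
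\[
\TT_\nu(a\chi_Ra^*)\;=\;\int\chi_R\,E(a^*a)\,\mathrm d\mu_\nu\;\longrightarrow\;\infty\;.
\]
On the other hand, $a\chi_Ra^*\in\mathfrak D$, and lower semicontinuity gives
\[
\TT_\nu(a\chi_Ra^*)\;\leq\;\liminf_k\TT_\nu(p_ka\chi_Ra^*p_k)\;\leq\;\|a\|^2\sup_k\TT_\nu(p_k)\;.
\]
Hence $\mathfrak D\neq0$ and $\TT_\nu(p_k)$ increases to infinity for every $\nu$.

The number $\TT_\nu(p_k)$ is the $\nu$-integral of $[p_k]\in K^0(X)$, so it is continuous in $\nu$. By compactness the divergence is uniform in $\nu$. For each $k$ there is thus an $l>k$ with $[p_l]-2[p_k]\geq0$. By cancellation, $p_k$ is equivalent to a subprojection of $p_l-p_k$. Every projection of $\mathfrak D$ is conjugate, by a unitary of the unitization, to a subprojection of some $p_k$. It is therefore equivalent to a projection of $\mathfrak D$ orthogonal to it. For algebras with a countable approximate unit of projections, this property characterizes stability \cite[Theorem 3.3]{HR}.
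\end{proof}

We combine this with a consequence of known results on extensions.

\begin{lemma}\label{le:ext}
Let $I$ be a separable stable $C^*$-algebra. Two unital purely large extensions of $\A_{\rm bulk}$ by $I$ with the same index and exponential maps have isomorphic middle algebras.
\end{lemma}
\begin{proof}
The algebra $Q:=\A_{\rm bulk}$ is separable, unital and nuclear. Let $\mathrm{Ext}_{\rm us}(Q,I)$ be the group of unital extensions, modulo conjugation by multiplier unitaries and addition of unitally split extensions. There is an exact sequence
\[
KK(Q,I)\longrightarrow K_0(I)\longrightarrow\mathrm{Ext}_{\rm us}(Q,I)\longrightarrow KK^1(Q,I)\;,
\]
whose first map is evaluation at $[1]$. It is due to Skandalis; see \cite{MT,GR}. The algebra $Q$ satisfies the universal coefficient theorem \cite{RS}, its $K$-groups are free, and $[1]$ belongs to a basis of $K_0(Q)$. So the first map is onto, and an element of $KK^1(Q,I)$ is determined by the two boundary maps. The given extensions therefore have the same class in $\mathrm{Ext}_{\rm us}(Q,I)$.

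By \cite[Theorem 6]{EK}, a unital purely large extension of $Q$ by $I$ absorbs every unitally split extension. Hence the two Busby invariants are conjugate by a multiplier unitary of $I$, and this unitary induces an isomorphism of the middle algebras.
\end{proof}

\subsection{Proof of the classification}
Primes refer to the objects attached to $(\gamma',b'_+,b'_-)$.

\begin{proof}[Proof of Theorem \ref{th:class}]
Reversing $\gamma'$ and exchanging $b'_+$ with $b'_-$ leaves the field unchanged. It preserves the ordered group $K^0(X')=K_0(\I')$ and replaces $\delta'$ by $-\delta'$. Since $\det(-M)=\det M$, this operation does not affect the existence of $(\phi,M,\epsilon)$. We use it freely.

\smallskip\noindent\emph{Necessity.} A tracial state of $\A$ induces a finite invariant measure on $\Omega^\circ$. This measure is zero by wideness, so the state vanishes on $\I$. Since $\A_{\rm bulk}$ has a faithful tracial state, $\I$ is the set of $a\in\A$ such that every tracial state vanishes on $a^*a$. Hence an isomorphism $\Psi\colon\A\to\A'$ maps $\I$ onto $\I'$. It induces an order isomorphism $\phi$ of their $K_0$-groups and an isomorphism of the bulk algebras. The latter maps summands to summands, because these correspond to the minimal central projections. We may assume that it is $\psi_+\oplus\psi_-$, with $\psi_\pm\colon\A_{b_\pm}\to\A_{b'_\pm}$ of type $(\epsilon_\pm,M_\pm)$.

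By Lemma \ref{le:K0} there is $x\in K_0(\A)$ whose two bulk Chern numbers equal $1$. Those of $\Psi_*x$ are $\epsilon_+$ and $\epsilon_-$, so the same lemma gives $\epsilon_+=\epsilon_-=:\epsilon$. Naturality of the index map and Proposition \ref{pr:boundary} give $\phi\circ\delta=\delta'\circ M_\pm$ for both signs. Take $M=M_-$ if $b_-\in2\pi\Q$, and $M=M_+$ otherwise. Then (a) holds, and (b), (c) follow from Lemma \ref{le:type}.

\smallskip

For the converse, assume (a)--(c) with $b'_\pm=\epsilon b_\pm$. The group $K^0$ of a minimal subshift is cyclic exactly when the subshift is finite. So $X$ and $X'$ are both infinite or both finite.

\smallskip\noindent\emph{Sufficiency in the aperiodic case.} Lemma \ref{le:type} provides isomorphisms $\psi_\pm\colon\A_{b_\pm}\to\A_{b'_\pm}$ of type $(\epsilon,M)$. Put $\psi:=\psi_+\oplus\psi_-$. By Propositions \ref{pr:corner} and \ref{pr:large}, $\I$ and $\I'$ are the stabilizations of $C(X)\rtimes\Z$ and $C(X')\rtimes\Z$. They are thus stable simple A$\T$ algebras of real rank zero. For such algebras, any order isomorphism on $K_0$ together with any isomorphism on $K_1$ is induced by a $*$-isomorphism \cite{Ell2}. Choose $\beta\colon\I\to\I'$ inducing $\phi$ on $K_0$ and $[\w]\mapsto\epsilon\eta_\gamma\eta_{\gamma'}[\w']$ on $K_1$. Proposition \ref{pr:boundary} and (a) give
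\[
\beta_*\circ\mathtt{ind}\;=\;\mathtt{ind}'\circ\psi_*\;,\qquad\beta_*\circ\mathtt{exp}\;=\;\mathtt{exp}'\circ\psi_*\;.
\]
Through $\beta$ and $\psi$, the algebras $\A$ and $\A'$ become unital purely large extensions of $\A_{\rm bulk}$ by $\I$ with the same boundary maps. They are isomorphic by Lemma \ref{le:ext}.

\smallskip\noindent\emph{Sufficiency in the periodic case.} Let $P,P'$ be the period vectors of Example \ref{ex:line}. By Proposition \ref{pr:hull}, $\Omega^\circ$ is the discrete cylinder $\Z^2/\Z P$, and $\F$ consists of the functions on it with a limit at each of its two ends $\omega_\pm$. By (a), $\delta$ and $\delta'$ have isomorphic cokernels. So $P=dv$ and $P'=dv'$ with the same $d$ and with primitive vectors $v,v'$. Complete these to bases $(v,u)$ and $(v',u')$ of $\Z^2$, and define $L\in\mathrm{GL}_2(\Z)$ by $Lu=\pm u'$ and $Lv=\pm v'$. Choose the first sign so that $L$ takes the end $\omega_+$ to the end $\omega'_+$, and then the second so that $\det L=\epsilon$.

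Relabel the sites of the primed system by $L^{-1}$. Then $\F'$ becomes $\F$, and $(\s')^{Le_j}$ becomes a weighted shift $t_j$ in the direction $e_j$. Thus $\A'\simeq C^*(\F,t_1,t_2)$. The commutator $t_1t_2t_1^*t_2^*$ lies in $\F$, and it equals $\expo{\ii\epsilon b'_\pm}=\expo{\ii b_\pm}$ near the ends. It is therefore $\expo{\ii(B_\gamma+g)}$, with $g$ real and finitely supported on the cylinder.

Consider the real vector space of the functions
\[
(1-\sigma_{e_2})g_1+(\sigma_{e_1}-1)g_2\;,\qquad g_1,g_2\in\F\text{ real}\;.
\]
It contains all finitely supported real functions of sum zero. It also contains the finitely supported functions $q-\sigma_{-e_j}q$, whose sums $e_j\wedge P$ are not both zero, by \eqref{eq:drift}. Hence it contains $g$. For the corresponding $g_1,g_2$, the weighted shifts $\expo{-\ii g_j}t_j$ have commutator $\expo{\ii B_\gamma}$. A diagonal unitary conjugates them to $\s_j$ and fixes $\F$. So $\A'\simeq\A$.
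\end{proof}

\begin{proof}[Proof of Corollary \ref{co:line}]
Straight interfaces are repetitive and bi-Lipschitz, hence wide. By Example \ref{ex:line}, an order isomorphism $\phi$ satisfying (a) exists if and only if $M$ maps $\{m\in\Z^2\,|\,m\wedge v_\alpha\geq0\}$ onto $\{m\in\Z^2\,|\,m\wedge v_{\alpha'}\geq0\}$. This holds for $M$ or for $-M$ exactly when $M$ maps $\R v_\alpha$ onto $\R v_{\alpha'}$.
\end{proof}

\appendix
\section{Interfaces which are not uniformly proper}\label{app}

We prove Theorem \ref{th:range}.ii. The group $K_1(\A_\gamma)$ is countable, and it is torsion-free by Lemma \ref{le:K1}. It has $\Z^2$ as a direct summand, because $(\ev_+)_*$ maps it onto $K_1(\A_{b_+})$. It remains to realize every $H$. Straight lines give $H=0$ and $H=\Z$. Any other $H$ embeds densely in $\R$, so Lemma \ref{le:real} gives a minimal subshift $Y\subset\{0,1\}^\Z$ with $K^0(Y)\simeq H$. We fix $y\in Y$ and let the interface fill a wedge, recording $y$ along nested V-shaped lines.

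\subsection{Construction}
Divide $\Z^2$ into the blocks $\Sigma_{ij}:=(6i,6j)+\{0,\dots,5\}^2$, and put $\lambda(n):=i-|j|$ for $n\in\Sigma_{ij}$. The \emph{wedge} is the set $\{\lambda\geq0\}$. Choose $t\colon\Z_{<0}\to\{0,1\}$ with arbitrarily long runs of each value. Let $D_-$ consist of
\begin{itemize}
\item the points with $n_1<0$ and $n_2<-t(n_1)$;
\item the blocks $\Sigma_{ij}$ with $i\geq0$ and $j<-i$;
\item in each block $\Sigma_{ij}$ of the wedge, the left column and the points $(6i+a,6j)$ with $1\leq a\leq l_{ij}$, where $l_{ij}:=1+y_{i-|j|}$ for $j\geq0$ and $l_{ij}:=3+y_{i-|j|}$ for $j<0$.
\end{itemize}
Let $D_+$ be the complement. Both sets are connected for the nearest-neighbour relation: the left columns of the wedge blocks are attached to the lower region, and their right columns to the upper one. Both contain arbitrarily large squares. Their common boundary is therefore a single interface $\gamma$. By construction,
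\begin{equation}\label{eq:per}
q\big(n+(6,\pm6)\big)\;=\;q(n)\qquad\text{for }\pm n_2\geq2\;.
\end{equation}

Let $C:=\{(6i,6j)\,|\,|j|\leq i\}$ be the set of corners of the wedge blocks. It is local, since $n\in C$ if and only if $n+ae_2\in D_-$ and $n+e_1+ae_2\in D_+$ for $a=1,\dots,5$. The length $l_{ij}$ can be read next to the corner, and it reveals both $y_{i-|j|}$ and whether $j\geq0$. It follows that each row of $C$ is local, as are the parts of $C$ above and below any row. The level sets of $\lambda$ are local too, being differences of horizontal translates of the wedge.

Call $f\colon\Z\to\Z$ \emph{admissible} if $f(k)=0$ for $k\ll0$ and $f(k)=F(T^ky)$ for $k\gg0$, for some $F\in C(Y,\Z)$. The preceding description gives two facts.
\begin{enumerate}
\item[(A1)] If $f$ is admissible, then $f\circ\lambda$ is local.
\item[(A2)] If $g$ is local and $n\in\Z^2$, there is $F\in C(Y,\Z)$ such that $g(n+6ke_1)=F(T^ky)$ for $k\gg0$.
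\end{enumerate}

\subsection{Computation of $K_1$}
For $F\in C(Y,\Z)$ put
\[
h_F(n)\;:=\;\sum_{0\leq k<\lambda(n)}F(T^ky)\;.
\]
Between neighbouring points $\lambda$ changes by $0$ or $\pm1$, and in the wedge this change is locally determined. So $h_F\in\HH_\gamma$ by (A1). In view of Lemma \ref{le:K1}, the next result completes the proof.

\begin{proposition}
The map $(\ell,[F])\mapsto[\ell+h_F]$ is an isomorphism from $\mathrm{Hom}(\Z^2,\Z)\oplus K^0(Y)$ onto $\HH_\gamma/\LL_\gamma$.
\end{proposition}
\begin{proof}
If $F$ is a coboundary, then $h_F$ is local by (A1). So the map is well defined. Suppose that $\ell+h_F$ is local. It is then bounded, and it equals $\ell$ for $n_1<0$, so $\ell=0$. By (A2), $h_F(6k,0)=F_1(T^ky)$ for some $F_1$ and all large $k$. Minimality gives $F=F_1\circ T-F_1$. This proves injectivity.

Now let $h\in\HH_\gamma$. Choose $R\in6\Z$ so large that the nearest-neighbour differences of $h$ are determined by $q$ within distance $R-3$. On the quadrants $Q_\pm:=\{n_1\leq-R,\ \pm n_2\geq R\}$ these differences are constant, so $h=\ell_\pm+c_\pm$ there, with $\ell_\pm$ linear and $c_\pm\in\Z$. The local function $h(n+2Re_2)-h(n-2Re_2)$ has the same value at all points $n=(n_1,-t(n_1))$ with $n_1$ deep inside a long run of $t$. At these points it equals $(\ell_+-\ell_-)(n)$ plus a fixed constant. Varying $n_1$ inside one run, and then comparing runs of the two values, we get $\ell_+=\ell_-$.

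Subtracting $\ell_+$ and the local function $c_+q+c_-(1-q)$, we may assume that $h=0$ on $Q_\pm$. By \eqref{eq:per}, the function $h(n+(6,\pm6))-h(n)$ is constant on $\{\pm n_2\geq R\}$, and evaluation deep inside $Q_\pm$ shows that it is zero. Thus
\begin{equation}\label{eq:hper}
h\big(n+(6,\pm6)\big)\;=\;h(n)\qquad\text{for }\pm n_2\geq R\;.
\end{equation}
A point far enough from $\gamma$ has $|n_2|\geq R$ and $\lambda(n)\ll0$, and \eqref{eq:hper} carries it into $Q_\pm$. So $h$ vanishes on the set $Z$ of points at distance at least $R'$ from $\gamma$, for some large $R'$.

By (A2), the increments of $k\mapsto h(6k+R,R)$ equal $F(T^ky)$ for some $F$ and all large $k$. Replace $h$ by $h-h_F$. This preserves \eqref{eq:hper} and the vanishing on $Z$, and it makes $h(6k+R,R)$ constant for large $k$. For $j\in\Z$ define $f_j(k):=h(6(k+|j|),6j)$ for $k\geq0$, and $f_j(k):=0$ for $k<0$. Applying (A2) to the difference $f_j(k)-h(6k+R,R)$ shows that $f_j$ is admissible. By \eqref{eq:hper}, $f_j$ does not depend on $j$ for $6j\geq R$, and likewise for $6j\leq-R$. Hence $h\mathbf 1_C$ is local, by (A1).

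The function $h':=h-h\mathbf 1_C\in\HH_\gamma$ vanishes on $Z\cup C$. This set is local, and every point of $\Z^2$ lies within a bounded distance of it. We can therefore choose a bounded, locally determined vector $m(n)$ with $n+m(n)\in Z\cup C$. Then $h'(n)=h'(n)-h'(n+m(n))$ is local, and so is $h$. This proves surjectivity.
\end{proof}

\end{document}
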